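\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\ve{\varepsilon}
\def\pt{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\sech{\operatorname{sech}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{\bf Exact generation and unbounded growth of a soliton by local resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A weak force whose frequency drifts through a resonance can leave a solitary wave behind it. Glebov, Kiselev and Lazarev \cite{GKL} described this effect for the forced nonlinear Schr\"odinger equation (NLSE)
$$
i\Psi_\theta+\Psi_{\xi\xi}+|\Psi|^2\Psi=\ve^2f(\ve\xi)e^{iS/\ve^2},\qquad 0<\ve\ll1 .
$$
In the variables $x=\ve\xi$, $t=\ve^2\theta$, $\Psi=\ve u$ it reads
\begin{equation}
iu_t+u_{xx}+|u|^2u=g(t)f(x),\qquad g=\ve^{-1}e^{iS(t)/\ve^2}.\label{eq}
\end{equation}
For $S=t^2/2$ they matched formal expansions. They found that for $\ve\ll t\le K$ the leading term of $u$ solves the unforced NLSE with data $cf$, where $c=(1-i)\sqrt\pi$. Put
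$$
Q=\sqrt2\sech x,\qquad Q_\eta=\eta Q(\eta x),\qquad f_0=Q/c .
$$
The profile $f_0$ thus gives the soliton $e^{it}Q$. This holds to leading order and for bounded $t$, and the amplitude of $\Psi$ stays of order $\ve$.

Here we remove these three restrictions. A correction of order $\ve$ to $f_0$ makes the force produce this soliton for all time, with no radiation. If the phase is also changed on a bounded interval, a force of the same size makes the soliton grow without bound.

The formal theory of the passage was extended to incident solitons in \cite{KG} and to a weakly nonlinear dispersive wave in \cite{GKL2}. The growth of a wave locked to a chirped force is called autoresonance; see the survey \cite{Kal}. For solitons it was proposed by Aranson, Meerson and Tajima \cite{AMT} and, for the NLSE, by Friedland and Shagalov \cite{FS}. The closest work on growth is that of Kiselev \cite{Kis}, who constructed the leading term of a growing soliton of a forced NLSE. These treatments of solitons are asymptotic or numerical. Rigorous results on forced solitons concern other settings, such as multiplicative forcing of the KdV equation \cite{WH} or a decaying boundary force for the NLSE \cite{ACK}. We know of no earlier proof that a radiationless or an autoresonant soliton exists for (\ref{eq}).

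We solve (\ref{eq}) forward from $t=-\infty$ and backward from $t=+\infty$, and join the two solutions by a fixed point argument in $f$. Backward construction of solitons is an idea of Merle \cite{Mer}. Its use with approximations of high order follows \cite{KST}, and the almost invariant plane of Section 5 is modelled on adiabatic perturbation theory \cite{Nen}.

The symbol $\|\cdot\|$ denotes the norm of $H^2(\mathbb R)$. A solution $u\in C(\mathbb R;H^2)$ {\it starts from rest} if $\|u(t)\|\to0$ as $t\to-\infty$ and $\int_{-\infty}^0\|u\|_{L^\infty}^2dt<\infty$. Our results are the following three propositions.

\medskip\noindent{\bf Proposition 1.} {\it Let $S=t^2/2$. For every small $\ve$ there is an even $f$ with $\|f-f_0\|\le C\ve$ such that the solution of (\ref{eq}) starting from rest satisfies
\begin{equation}
\|u(t)-e^{it}Q\|\le C\ve/t\label{main1}
\end{equation}
for all $t\ge\ve$. The constant $C$ is absolute.}

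\medskip\noindent{\bf Proposition 2.} {\it Fix $K\ge1$. For every small $\ve$ there are an even $f$ with $\|f-f_0\|\le C\ve$, a time $T>K$, and a smooth real phase $S$ with
$$
S=t^2/2\quad(t\le K),\qquad S'=t\quad(t\ge T),
$$
for which the solution of (\ref{eq}) starting from rest behaves as follows. It satisfies (\ref{main1}) for $\ve\le t\le K$, and
\begin{equation}
\|u(t)-e^{i\vartheta(t)}Q_{\eta(t)}\|_{H^1}\le C\ve\qquad\hbox{for all }t\ge K,\label{main2}
\end{equation}
where $\vartheta$ is real, $\eta$ increases and $\eta(K)=1$. For $t\ge T$ we have $\eta=\sqrt t/\ve$, and the left side of (\ref{main2}) is at most $C\ve^{-1/2}t^{-1/4}$. The difference $\vartheta-S/\ve^2$ has a limit as $t\to\infty$. The constant $C$ depends only on $K$.}

\medskip
In the original variables a force of constant size $\ve^2$ therefore turns the zero state into
\begin{equation}
\Psi=\sqrt{2t}\,\sech(\sqrt t\,\xi)\,e^{i\vartheta}+O(\ve t^{-1/2}),\qquad t\ge T,\label{orig}
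\end{equation}
uniformly in $\xi$.

Proposition 2 rests on a general statement about locked solitons. Write $D=\eta\pt_\eta$ and $m(\eta)=\int fQ_\eta\,dx$.

\medskip\noindent{\bf Proposition 3.} {\it Given positive $\nu,M_0,M_1,\dots$, there are $\delta_0,C>0$ with the following property. Let $0<\delta\le\delta_0$, and let $f$ be even with $\|f\|\le1/\nu$. Let $a,\sigma$ be smooth positive functions of $\eta\ge\eta_0\ge1$ such that
\begin{gather}
a\le\delta\eta^{1/2},\quad a\sigma\ge(\delta/\eta)^{M_0},\quad |D^j\log a|+|D^j\log\sigma|\le M_j\ \ (j\ge1),\label{H1}\\
|m(\eta)|\ge2\sigma(\eta)+\nu.\label{H2}
\end{gather}
Let $\eta_t=a\sigma$, $\eta(t_0)=\eta_0$ and $\phi_t=\eta^2$. Then $\eta\to\infty$, and (\ref{eq}) with $g=ae^{i\phi}$ has an even solution $u_+$ on $[t_0,\infty)$ with
\begin{equation}
\|u_+-e^{i(\phi+\gamma_0)}Q_\eta\|_{H^k}\le Ca\eta^{k-3/2},\qquad k=0,1,2,\label{main3}
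\end{equation}
where $\gamma_0=\arg m-\arcsin(2\sigma/|m|)$.}

\medskip
In particular, take $a=1/\ve$, $\sigma=1/(2\ve\eta)$ and $\eta_0$ large, and note that $m\to\sqrt2\pi f(0)$. Then the unmodified equation with $S=t^2/2$ has a solution of the form (\ref{orig}) for every $\ve>0$ and every even $f\in H^2$ with $f(0)\ne0$. The force may also tend to zero like a power of $\eta$.

The threshold in (\ref{H2}) is sharp. Indeed, $\pt_t\|u\|_{L^2}^2=2\im(g\int f\bar u)$ and $\|Q_\eta\|_{L^2}^2=4\eta$. Fix $f$ and $\sigma$ and let $a\to0$. Suppose that $u$ stays $o(1)$-close in $L^2$ to $Q_\eta$, up to a phase, for $\eta$ in an interval. Then $4(\eta_2-\eta_1)\le\int_{\eta_1}^{\eta_2}2|m|\sigma^{-1}d\eta$ on every subinterval, so $2\sigma\le|m|$.

By scaling, translation and a constant rotation, Propositions 1 and 2 extend to every soliton with zero velocity. Moving solitons are not treated. The correction $f-f_0$ is not explicit, and no stability of the solutions is asserted.

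\section{Passage through the resonance}

This section follows the solution from rest up to the time $K$. It then shows that $f$ can be adjusted to reach a prescribed state at that time.

Write $N(u)=|u|^2u$, $N'(v)z=2|v|^2z+v^2\bar z$ and $N_v(z)=N(v+z)-N(v)-N'(v)z$. Let $\Phi_t$ be the unforced flow. We use three standard facts (see \cite{Caz} for the methods).

(i) For continuous $g$, equation (\ref{eq}) is globally well posed in $H^2$ and preserves evenness. On a bounded interval $I$ the norm $\|u\|$ is bounded in terms of the data, $\|f\|$, $\sup|g|$ and $|I|$. This follows from the mass and energy identities and $\|N(u)\|\le C\|u\|^2_{L^\infty}\|u\|$.

(ii) Two solutions with the same $f$ satisfy, by Duhamel's formula and Gronwall's inequality,
$$
\sup_I\|u_1-u_2\|\le C\big(\|u_1(t_0)-u_2(t_0)\|+[g_1-g_2]\big),\quad
[g]=\sup_{k\in\mathbb R,\ t',t''\in I}\Big|\int_{t'}^{t''}e^{ik^2t}g\,dt\Big| .
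$$
Here $t_0\in I$, and $C$ depends only on the quantities in (i).

(iii) If the data and $f$ converge weakly in $H^2$ and $g$ converges locally uniformly, then $u(t)$ converges weakly. This follows from local compactness and uniqueness.

\medskip\noindent{\bf Lemma 1.} {\it Let $S=t^2/2$, $K\ge1$, and let $f_*$ be a Schwartz function. For small $\ve$ and $\|f-f_*\|\le\ve^{1/2}$ there is a unique solution $u^f$ starting from rest. The map $f\mapsto u^f(t)$ is weakly continuous, and
\begin{equation}
\|u^f(t)-\Phi_t(Pf)\|\le C\ve/t\quad(\ve\le t\le K),\qquad P=c\exp(-i\ve^2\pt_x^4/2).\label{pass}
\end{equation}}

For $f=f_*$ this justifies the leading term found in \cite{GKL}, since $\|Pf_*-cf_*\|=O(\ve^2)$.

Put $\lambda=1+|t|/\ve$ and $y=t/\ve+\ve k^2$. The forced linear equation has the solution $\ell$ with Fourier transform
$$
\hat\ell=-ie^{-ik^2t-i\ve^2k^4/2}\hat f(k)\int_{-\infty}^ye^{i\tau^2/2}d\tau .
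$$
The integral is bounded, and it is $O(1/|y|)$ as $y\to-\infty$. Hence $\|\ell\|\le C$, and $\|\ell\|\to0$ as $t\to-\infty$. Let $\|u\|_A=\|\hat u\|_{L^1}$ be the norm of the Wiener algebra. Splitting at $k^2=|t|/(2\ve^2)$ and using $\int_{|k|>k_0}|\hat f|\le Ck_0^{-3/2}$, we get $\|\ell\|_A\le C\lambda^{-3/4}$ for $t\le0$.

On $t\le0$ consider the map
$$
u\mapsto\ell+i\int_{-\infty}^te^{i(t-t')\pt_x^2}N(u)\,dt'
$$
on the set $\|u\|_A\le C_0\lambda^{-3/4}$, $\|u\|\le C_0$, with the metric $\sup\lambda^{3/4}\|u_1-u_2\|_A$. We have $\int_{-\infty}^t\lambda^{-3/2}dt'=2\ve\lambda^{-1/2}$. So for large $C_0$ and small $\ve$ the map is a contraction of this set. Its fixed point $u^f$ satisfies
\begin{equation}
\|u^f\|_{L^\infty}\le C\lambda^{-3/4},\qquad\|u^f-\ell\|\le C\ve\lambda^{-1/2}.\label{rest}
\end{equation}
Gronwall's inequality in $L^2$, applied from $-\infty$, gives uniqueness of the solution starting from rest. The bounds (\ref{rest}) survive weak limits. Therefore (iii) and uniqueness give weak continuity.

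For $t\ge0$ we have $\ell=e^{it\pt_x^2}Pf+\ell_1$, where
\begin{equation}
\ell_1=e^{it^2/2\ve^2}B,\qquad\hat B=\Theta(y)\hat f,\qquad\Theta(y)=ie^{-iy^2/2}\int_y^\infty e^{i\tau^2/2}d\tau .\label{B}
\end{equation}
As $y\to\infty$, $\Theta=-1/y+O(y^{-3})$ and $\Theta'=O(y^{-2})$. Thus $\|B\|\le C/\lambda$. For $f=f_*$ and $t\ge\ve$ we also have $B=-\ve f_*/t+O(\lambda^{-2})$ in $H^2$.

Set $v=\Phi_t(Pf)$, $v_*=\Phi_t(cf_*)$ and $r=u^f-v-\ell_1$. Then $\|v-v_*\|\le C\ve^{1/2}$ and $\|r(0)\|\le C\ve$. While $\|r\|\le1$,
$$
ir_t+r_{xx}={\bf 1}_{t\ge\ve}\,\frac\ve t\,N'(v_*)\big(e^{it^2/2\ve^2}f_*\big)+O\big(\|r\|+\lambda^{-2}+\ve^{1/2}\lambda^{-1}\big)
$$
in $H^2$. The last two error terms have integral $O(\ve)$ over $[0,K]$. In Duhamel's formula the explicit term gives integrals of $\ve t^{-1}e^{\pm it^2/2\ve^2}G_\pm(t)$ over subintervals of $[\ve,K]$. Here $G_\pm\in C^1([0,K];H^2)$ do not depend on $\ve$, so one integration by parts bounds these integrals by $C\ve$. Gronwall's inequality gives $\|r\|\le C\ve$, and (\ref{pass}) follows. Lemma 1 is proved.

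\medskip
From now on all functions of $x$ are even. Let $\mathcal B=\{f:\|f-f_0\|\le\ve^{1/2}\}$.

\medskip\noindent{\bf Lemma 2.} {\it Let $Y:\mathcal B\to H^2$ be weakly continuous, with $\|Y(f)-e^{iK}Q\|\le M\ve$. If $\ve\le\ve_0(K,M)$, there is $f\in\mathcal B$ with $u^f(K)=Y(f)$. Moreover $\|f-f_0\|\le C\ve$, and $u^f$ satisfies (\ref{main1}) for $\ve\le t\le K$, with $C=C(K,M)$.}

\medskip
Define
$$
\mathcal T(f)=f+P^{-1}\big(\Phi_{-K}Y(f)-\Phi_{-K}u^f(K)\big).
$$
The operator $P/c$ is unitary. By (\ref{pass}) and (ii), $\mathcal T(f)=P^{-1}Q+O(\ve)=f_0+O(\ve)$. Thus $\mathcal T$ is a weakly continuous map of the weakly compact convex set $\mathcal B$ into itself. The Schauder--Tychonoff theorem gives a fixed point, and at this point $u^f(K)=Y(f)$. Since $Pf=Q+O(\ve)$, estimate (\ref{pass}) implies (\ref{main1}) on $[\ve,K]$. Lemma 2 is proved.

\section{Postresonance solution without radiation}

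This section treats $S=t^2/2$ for $t\ge1$ and proves Proposition 1.

Let $\la u,v\ra=\re\int u\bar v$, $L=-\pt_x^2+1-N'(Q)$ and $\Lambda=Q+xQ'$. The operator $L$ is real-linear and symmetric, and
$$
L(iQ)=0,\qquad L\Lambda=-2Q,\qquad\la Q,Q\ra=4,\qquad\la\Lambda,Q\ra=2 .
$$
We use the following results of Weinstein \cite{Wei} on even functions. The operator $L:H^{k+2}\to H^k$ has kernel $\mathbb R\,iQ$, and its range consists of the functions orthogonal to $iQ$. Also, for some $c_0>0$,
\begin{equation}
\la Lw,w\ra\ge c_0\|w\|_{H^1}^2\quad\hbox{if}\quad\la w,Q\ra=\la w,i\Lambda\ra=0.\label{coer}
\end{equation}

\noindent{\bf Lemma 3.} {\it Let $\ve$ be small, $f\in\mathcal B$ and $T>1$. Let $u_T^f$ solve (\ref{eq}) with $u_T^f(T)=e^{iT}Q+\ell_1(T)$. Then
$$
\|u_T^f(t)-e^{it}Q-\ell_1(t)\|\le C\ve^2/t,\qquad1\le t\le T,
$$
with an absolute constant $C$.}

\medskip
Write $u_T^f=e^{it}(v+l)$, where $v=Q+\zeta$, $l=e^{i\psi}B$ and $\psi=t^2/2\ve^2-t$. By (\ref{B}), $\|B\|\le C\ve/t$ and $\|B_t\|\le C\ve/t^2$. Also $\psi'\ge t/2\ve^2$. The equation becomes $v_t=i(v_{xx}-v+N(v+l))$, that is,
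\begin{equation}
\zeta_t=-iL\zeta+iN'(Q)l+iN_Q(\zeta+l),\qquad\zeta(T)=0.\label{zeta}
\end{equation}
Suppose that $\|\zeta\|\le\ve/t$ on $[t_1,T]$. There $\|N_Q(\zeta+l)\|\le C\ve^2/t^2$ and $\|v_t\|_{L^2}\le C\ve/t$. Decompose
$$
\zeta=\tfrac12\la\zeta,Q\ra\Lambda+\tfrac12\la\zeta,i\Lambda\ra iQ+\Pi\zeta .
$$
The projection $\Pi$ onto the subspace in (\ref{coer}) commutes with $iL$. We estimate the three parts in turn.

Since $\la iN(v+l),v+l\ra=0$ and $\la i|v|^2l,l\ra=0$,
$$
\tfrac12\pt_t\|v\|_{L^2}^2=-\la iN(v+l),l\ra=-\la iN(v),l\ra-\la iv^2\bar l,l\ra+O(\ve^3t^{-3}).
$$
The two explicit terms have the form $\re(e^{-ij\psi}G_j)$, $j=1,2$, with $|G_j|\le C\ve/t$ and $|G_j'|\le C\ve/t^2$. Integration by parts gives $\|v\|_{L^2}^2=4+O(\ve^3t^{-2})$. Hence $\la\zeta,Q\ra=O(\ve^2t^{-2})$.

Next, (\ref{zeta}) gives
$$
\pt_t\la\zeta,i\Lambda\ra=2\la\zeta,Q\ra+\la N'(Q)l,\Lambda\ra+O(\ve^2t^{-2}).
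$$
Integrating the middle term by parts, we get $\la\zeta,i\Lambda\ra=O(\ve^2/t)$.

Finally, let $\mathcal U(t)$ be the group generated by $-iL$. On the range of $\Pi$ it preserves $\la Lw,w\ra$. By (\ref{coer}) its complexification is unitary for a norm equivalent to that of $H^1$. Van der Corput's lemma gives $|\int_Je^{i(\omega t\pm\psi)}dt|\le C\ve$ for all real $\omega$ and all intervals $J$. By the spectral theorem, the operators
$$
\int_J\mathcal U(t-t')\Pi\cos\psi(t')\,dt',\qquad\int_J\mathcal U(t-t')\Pi\sin\psi(t')\,dt'
$$
have norm $O(\ve)$ on $H^1$. They commute with $iL$, so the same holds on $H^3$ and, by interpolation, on $H^2$. Likewise $\mathcal U(t)\Pi$ is uniformly bounded on $H^2$.

Now $iN'(Q)l=G_c\cos\psi+G_s\sin\psi$, where $G_c,G_s$ obey the same bounds as $B$. Duhamel's formula and an integration by parts against the operators above give $\|\Pi\zeta\|\le C\ve^2/t$.

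Thus $\|\zeta\|\le C\ve^2/t$ on $[t_1,T]$. For small $\ve$ this improves the assumption, so we may take $t_1=1$. Lemma 3 is proved.

\medskip
Apply Lemma 2 with $K=1$ and $Y(f)=u^f_T(1)$. We obtain $f_T=f_0+O(\ve)$ such that $u^{f_T}$ satisfies (\ref{main1}) on $[\ve,T]$, with constants independent of $T$. Let $f$ be a weak limit of $f_T$ along a sequence $T\to\infty$. By the weak continuity in Lemma 1, $u^f$ satisfies (\ref{main1}) for all $t\ge\ve$. Proposition 1 is proved.

\section{Locked oscillations}

This section builds an approximate solution of arbitrary order under the hypotheses of Proposition 3.

Since $|m|\le C$, condition (\ref{H2}) bounds $\sigma$. So $\eta(t)$ exists for all $t\ge t_0$ and tends to infinity. We use $\eta$ or $s=\phi$ as the time variable, and $D$ always acts at fixed $x$. Put
$$
h=a\eta^{-3},\qquad b=\sigma h,\qquad d=h\eta^{1/2},\qquad\kappa=\delta/\eta .
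$$
Then $\pt_s=bD$. For $\delta\le1$, (\ref{H1}) gives
\begin{equation}
\kappa^{M_0+3}\le b\le Ch,\qquad h\le d\le h\eta\le h\eta^{3/2}\le\kappa.\label{orders}
\end{equation}
The substitution $u=\eta e^{i\phi}V$ turns (\ref{eq}) into
$$
\mathcal R(V):=-i(\pt_s+b)V-\eta^{-2}V_{xx}+V-N(V)+hf=0 .
$$

In Sections 4 and 5 the notation is scaled to the width of the soliton:
\begin{gather*}
\|V\|_k=\|V(\cdot/\eta)\|_{H^k},\qquad\la V,W\ra=\eta\re\int V\bar W\,dx,\\
q=Q(\eta x),\qquad\Lambda=(1+D)q,\qquad L=-\eta^{-2}\pt_x^2+1-N'(q).
\end{gather*}
The properties of $L$ listed in Section 3 then hold uniformly in $\eta$, with $q$ in place of $Q$.

We write $W=O_k(r)$ if $\|D^jW\|_k\le C_jr$ for all $j\ge0$, and $O_*(r)$ for scalars. For example, $q=O_k(1)$, $f=O_2(\eta^{1/2})$ and $m=O_*(1)$. Orders multiply under products ($k\ge1$), and $\pt_s$ multiplies an order by $b$. If $G=O_2(r)$ and $\la G,iq\ra=0$, then the problem $LW=G$, $\la W,iq\ra=0$ has a unique solution, and $W=O_4(r)$. To see the last claim, differentiate both equations and use induction on $j$.

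\medskip\noindent{\bf Lemma 4.} {\it For every $n\ge0$ there are a real $\gamma=\gamma_0+O_*(h\eta)$ and $W=O_4(d)$ such that
$$
F:=e^{-i\gamma}\mathcal R\big(e^{i\gamma}(q+W)\big)=O_2(h^2\eta\kappa^n).
$$
For fixed $a,\sigma,\eta$, the values $e^{i\gamma}$ and $W$ depend weakly continuously on $f$.}

\medskip
Substitution gives
$$
F=LW+\gamma_s(q+W)-ib\Lambda+he^{-i\gamma}f-i(\pt_s+b)W-N_q(W).
$$
By the definition of $\gamma_0$,
$$
e^{-i\gamma_0}m=\chi+2i\sigma,\qquad\chi=(|m|^2-4\sigma^2)^{1/2}\ge\nu,
$$
and $D\gamma_0=O_*(1)$. Therefore $\la he^{-i\gamma_0}f-ib\Lambda,iq\ra=2\sigma h-2b=0$. So we can take $\gamma=\gamma_0$ and solve $LW=ib\Lambda-he^{-i\gamma_0}f-\gamma_sq$. Then $W=O_4(d)$ and $F=O_2(d^2)=O_2(h^2\eta)$. This is the case $n=0$.

Assume that $F=O_2(h\rho)$ with $\rho=h\eta\kappa^n$. Define corrections $\gamma',W'$ by
$$
\gamma'=\frac{\la F,iq\ra}{h\chi},\qquad LW'=-F+i\gamma'he^{-i\gamma_0}f-\gamma'_sq .
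$$
The right side of the second equation is orthogonal to $iq$, because $\la ie^{-i\gamma_0}f,iq\ra=\chi$. We get $\gamma'=O_*(\rho)$ and $W'=O_4(d\rho)$. The residual of $\gamma+\gamma'$, $W+W'$ equals
\begin{multline*}
\gamma_sW'+\gamma'_s(W+W')-i(\pt_s+b)W'-N_q(W+W')+N_q(W)\\
+h\big(e^{-i\gamma-i\gamma'}-e^{-i\gamma}+i\gamma'e^{-i\gamma_0}\big)f .
\end{multline*}
The first line is $O_2(d^2\rho)$ and the second is $O_2(dh\eta\rho)$. By (\ref{orders}) both are $O_2(h\rho\kappa)$, which completes the induction.

The construction uses only sums, products, smooth functions of scalars, inversion of $L$, scalar products with $q$ and $iq$, and $D$. All but the last preserve weak convergence in $H^2$. So does $D$, because the uniform bounds on second derivatives make the difference quotients converge uniformly in $f$. Lemma 4 is proved.

\section{Autoresonant solution}

This section corrects the approximation of Lemma 4 to an exact solution.

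Put $X=q+W$ and $V=e^{i\gamma}(X+z)$. The equation $\mathcal R(V)=0$ becomes
\begin{equation}
\mathcal Mz=i\big(N_X(z)-F\big),\qquad\mathcal M=\pt_s+b+i\mathcal A,\label{zeq}
\end{equation}
where $\mathcal A=-\eta^{-2}\pt_x^2+1+\gamma_s-N'(X)$. The operator $\mathcal A$ is symmetric, and $\mathcal A-L$ has order zero and coefficients of size $d$. Let $\mathcal G(\eta,\eta')$ be the propagator of $\mathcal Mz=0$.

A direct energy estimate would allow growth exponential in $\eta$, which no finite order of approximation could absorb. The next lemma gives polynomial growth.

\medskip\noindent{\bf Lemma 5.} {\it There is $p\ge1$, independent of $n$, such that for $\delta\le\delta_0(n)$ and $\eta_0\le\eta\le\eta'$
$$
\|\mathcal G(\eta,\eta')z\|_2\le b(\eta')\kappa(\eta')^{-p}\|z\|_2 .
$$}

We first construct $e_1=iq+O_4(d)$, $e_2=\Lambda+O_4(d)$ and real $\alpha,\beta=O_*(d)$ such that
\begin{equation}
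\mathcal Me_1=\alpha e_2+r_1,\qquad\mathcal Me_2=-2e_1+\beta e_2+r_2,\label{plane}
\end{equation}
with very small $r_1,r_2$. Start from $e_1=iX$, $e_2=\Lambda$, $\alpha=\beta=0$. The identity $N'(X)(iX)=iN(X)$ gives $r_1=he^{-i\gamma}f-F$. Also $r_2=(\pt_s+b)\Lambda+i(\mathcal A-L)\Lambda+2iW$. Both are $O_2(d)$.

Given $r_1,r_2=O_2(r)$ with $r\le d$, define corrections by
\begin{align*}
\alpha'&=\tfrac12\la r_1,q\ra,& iLe_1'&=\alpha'\Lambda-r_1,\\
\beta'&=\tfrac12\la r_2+2e_1',q\ra,& iLe_2'&=\beta'\Lambda-r_2-2e_1'.
\end{align*}
The right sides of the equations for $e_j'$ are orthogonal to $q$, so these equations are solvable with $e_j'=O_4(r)$. The new residuals are
\begin{gather*}
(\mathcal M-iL)e_1'-\alpha e_2'-\alpha'(e_2+e_2'-\Lambda),\\
(\mathcal M-iL)e_2'-\beta e_2'-\beta'(e_2+e_2'-\Lambda),
\end{gather*}
and they are $O_2(dr)$. By (\ref{orders}), after a number of steps depending only on $M_0$ we have $\|r_j\|_2\le bh$ for small $\delta$.

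The first step contributes $\frac12h\chi+O_*(h^2\eta)$ to $\alpha$, and the later steps contribute $O_*(d^2)$. Thus
\begin{equation}
\alpha=\tfrac12h\chi\,\big(1+O_*(\kappa)\big).\label{alpha}
\end{equation}
To estimate $\beta$, use the form $\omega(z,w)=\la iz,w\ra$. The symmetry of $\mathcal A$ gives
\begin{equation}
(\pt_s+b)\,\omega(z,w)=\omega(\mathcal Mz,w)+\omega(z,\mathcal Mw).\label{symp}
\end{equation}
For $\Omega=\omega(e_1,e_2)=-2+O_*(d)$ this reads $\Omega_s=(\beta-b)\Omega+O(bh)$. Since $\Omega_s=O(bd)$, we obtain $|\beta|\le2b$.

Every term above whose constant depends on $n$ carries an extra factor at most $\kappa\le\delta$. So for $\delta\le\delta_0(n)$ the constants in the rest of the proof do not depend on $n$.

Let $\mathcal Mz=0$. By density we may assume $z\in H^3$. Write $z=c_1e_1+c_2e_2+w$ with real $c_j$ and $\omega(w,e_1)=\omega(w,e_2)=0$. By (\ref{plane}),
$$
\mathcal Mw=-(\pt_sc_1-2c_2)e_1-(\pt_sc_2+\alpha c_1+\beta c_2)e_2-c_1r_1-c_2r_2 .
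$$
By (\ref{symp}), $\omega(\mathcal Mw,e_j)=-\omega(w,r_j)$. Together these give
\begin{equation}
|\pt_sc_1-2c_2|+|\pt_sc_2+\alpha c_1+\beta c_2|+\|\mathcal Mw\|_1\le Cbh\|z\|_1.\label{mod}
\end{equation}
Consider
$$
\mathcal E=\alpha c_1^2+2c_2^2+\la\mathcal Aw,w\ra .
$$
The constraints on $w$ are those of (\ref{coer}) up to $O(d)\|w\|_0$. Hence $\la\mathcal Aw,w\ra\ge\frac12c_0\|w\|_1^2$. With (\ref{alpha}) this gives $h\|z\|_1^2/C\le\mathcal E\le C\|z\|_1^2$. From (\ref{mod}) and $\la\mathcal Aw,i\mathcal Aw\ra=0$,
$$
\mathcal E_s=\alpha_sc_1^2-4\beta c_2^2-b\la\mathcal Aw,w\ra+\la\mathcal A_sw,w\ra+O(bh\|z\|_1^2).
$$
Here $|\alpha_s|\le Cb\alpha$ and $|\la\mathcal A_sw,w\ra|\le Cb\|w\|_1^2$. Therefore $|D\mathcal E|\le C_1\mathcal E$, and
$$
\|z(\eta)\|_1\le Ch(\eta)^{-1/2}(\eta'/\eta)^{C_1/2}\|z(\eta')\|_1\le\kappa(\eta')^{-p_1}\|z(\eta')\|_1
$$
for some $p_1$, by (\ref{orders}).

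For higher regularity, the function $z_1=i\eta^2\mathcal Az$ solves $\mathcal Mz_1=i(\eta^2\mathcal A)_sz$. The operator $(\eta^2\mathcal A)_s$ has order zero, and its norm with respect to $\|\cdot\|_1$ is at most $C\eta^2b$. Duhamel's formula and $\|z\|_3\le C(\|\mathcal Az\|_1+\|z\|_1)$ give the same kind of bound in $\|\cdot\|_3$, with a larger exponent. Interpolation gives it in $\|\cdot\|_2$. By (\ref{orders}), a further increase of the exponent supplies the factor $b(\eta')$. Lemma 5 is proved.

\medskip\noindent{\bf Lemma 6.} {\it Take $n=2p+2$. For small $\delta$, equation (\ref{zeq}) has exactly one solution on $[\eta_0,\infty)$ with $\|z\|_2\le\kappa^{p+1}$. The corresponding solution $u_+^f$ of (\ref{eq}) satisfies (\ref{main3}). For fixed $a,\sigma,\phi$, its value at each time depends weakly continuously on $f$.}

\medskip
In this class $\mathcal G(\eta,\eta')z(\eta')\to0$ as $\eta'\to\infty$. So (\ref{zeq}) is equivalent to
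$$
z(\eta)=-\int_\eta^\infty\mathcal G(\eta,\eta')\,i\big(N_X(z)-F\big)(\eta')\,\frac{d\eta'}{b(\eta')\eta'} .
$$
We have $\|N_X(z)\|_2+\|F\|_2\le C\kappa^{2p+2}$. By Lemma 5 the right side has norm at most $C\kappa^{p+2}\le C\delta\kappa^{p+1}$. In the same way, its Lipschitz constant for the norm $\sup\kappa^{-p-1}\|z\|_2$ is at most $C\delta$. Thus it is a contraction for small $\delta$.

Lemma 5 with $\eta'=\eta$ shows that $\kappa^p\le b$. Hence $\|V-e^{i\gamma_0}q\|_2\le Ch\eta=Ca\eta^{-2}$. Since $\|\eta V\|_{H^k}\le\eta^{k+1/2}\|V\|_k$, we obtain (\ref{main3}).

Let $f_j\to f$ weakly. By (iii), a subsequence of $u_+^{f_j}$ converges weakly at every time to a solution with the profile $f$. By Lemma 4 the bound on $z$ passes to the limit. By uniqueness the limit is $u_+^f$. Lemma 6 and Proposition 3 are proved.

\section{Capture of the generated soliton}

This section proves Proposition 2. The full force is too strong to lock a soliton with $\eta=1$. We therefore begin with a weaker effective force, and then imitate it by modulating the phase of the full one.

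For $\eta\ge1$ the profile $f_0$ has $|m|\ge4/\sqrt{2\pi}>3/2$. So for small $\ve$ all $f\in\mathcal B$ satisfy (\ref{H2}) with a fixed $\nu$, provided $\sigma\le1/2$. For a parameter $R\ge1$ put
$$
a^0=\min\{\ve\eta^{1/2},\ve^{-1}\},\qquad
\sigma^0=\tfrac12\min\big\{1,\max\{(\ve\eta)^{-1},(R/\eta)^2\}\big\}.
$$
Their logarithms are piecewise linear functions of $\log\eta$, with slopes of modulus at most $2$. Define $\log a$ and $\log\sigma$ by convolving them with a fixed smooth even probability density supported in $[-1,1]$.

Concavity gives $a\le a^0$. For $\eta\ge1$, monotonicity gives $a\ge\ve$ and $1/(2\eta)\le\sigma\le1/2$. Thus (\ref{H1}) holds with $\delta=\ve$, $\eta_0=1$ and absolute constants $M_j$. For large $\eta$ we have $a=1/\ve$ and $\sigma=1/(2\ve\eta)$.

Let $\eta(K)=1$. For large $t$ the difference $t-\ve^2\eta^2$ equals the constant
$$
\tau(R)=K-\ve^2+\int_1^\infty\Big(\frac1{a\sigma}-2\ve^2\eta\Big)d\eta ,
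$$
which is continuous in $R$. For $R=1$ we have $a\sigma\le1/(2\ve^2\eta)$, so $\tau(1)>0$. For any $R$, the integrand is bounded uniformly in $R$ on $[1,e\ve^{-4}]$ and is nonpositive beyond this interval. It equals $2\ve-2\ve^2\eta$ for $e\ve^{-4}\le\eta\le R/e$. Hence $\tau(R)\to-\infty$ as $R\to\infty$.

Choose $R$ with $\tau(R)=0$. Then choose $T>K+1$ such that $a=1/\ve$ and $\eta=\sqrt t/\ve$ for $t\ge T-1$. None of these choices depends on $f$.

For $f\in\mathcal B$ set
$$
\phi^f(t)=K-\gamma_0(1)+\int_K^t\eta^2dt',\qquad g_*=ae^{i\phi^f}.
$$
We use the principal branch of $\arg m$, which is near $\pi/4$. So the constant $\gamma_0(1)$ is weakly continuous in $f$. Let $u_+^f$ be the solution of Lemma 6 for the force $g_*$. By (\ref{main3}) with $k=2$,
\begin{equation}
\|u_+^f(K)-e^{iK}Q\|\le C\ve.\label{start}
\end{equation}

The Bessel function $J_0$ decreases from $1$ to $0$ between the origin and its first zero. Since $0<\ve a\le1$, there is a continuous $\mu_0(t)$ with $J_0(\mu_0)=\ve a$ that vanishes for $t\ge T-1$. Let $\mu$ be a smooth real function, uniformly close to $\mu_0$, that vanishes for $t\ge T$. For a large integer $n$, let $\varrho$ be a smooth cutoff equal to $0$ for $t\le K$ and to $1$ for $t\ge K+1/n$. Define
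$$
S=(1-\varrho)\,t^2/2+\varrho\,\ve^2\big(\phi^f+\mu\sin nt^2\big),\qquad g=\ve^{-1}e^{iS/\ve^2}.
$$
Then $S=t^2/2$ for $t\le K$. For $t\ge T$ we have $S'=t$ and $g=g_*$. On $[K+1/n,T]$ the Jacobi--Anger expansion gives
$$
g-g_*=\ve^{-1}e^{i\phi^f}\Big(J_0(\mu)-J_0(\mu_0)+\sum_{j\ne0}J_j(\mu)e^{ijnt^2}\Big).
$$
The norms of $J_j(\mu)$ in $C^1[K,T]$ are summable. The phase $k^2t+jnt^2$ has second derivative $2jn$ for every $k$. By van der Corput's lemma, on $I=[K,T]$,
$$
[g-g_*]\le C_\ve\sup|\mu-\mu_0|+C_{\ve,\mu}\,n^{-1/2},
$$
uniformly in $f\in\mathcal B$.

Let $\tilde u^f$ be the solution for the force $g$ that coincides with $u_+^f$ for $t\ge T$. Since $|g|=1/\ve$, the constant in (ii) does not depend on $\mu$ or $n$. Choosing first $\mu$ and then $n$, we obtain
\begin{equation}
\|\tilde u^f(t)-u_+^f(t)\|\le\ve\qquad(K\le t\le T,\ f\in\mathcal B).\label{close}
\end{equation}
The map $Y(f)=\tilde u^f(K)$ is weakly continuous, by Lemma 6 and (iii). By (\ref{start}) and (\ref{close}) it satisfies the hypothesis of Lemma 2 with an absolute constant $M$. Lemma 2 gives $f=f_0+O(\ve)$ for which $\tilde u^f$ continues the solution starting from rest, and (\ref{main1}) holds on $[\ve,K]$.

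Put $\vartheta=\phi^f+\gamma_0$. Estimate (\ref{main2}) follows from (\ref{close}) and (\ref{main3}), because $a\eta^{-1/2}\le\ve$. For $t\ge T$ the solution equals $u_+^f$, and $a\eta^{-1/2}=\ve^{-1/2}t^{-1/4}$. There $\vartheta-S/\ve^2=\gamma_0$, which tends to $\arg f(0)$. Interpolating (\ref{main3}) between $k=0$ and $k=1$ bounds the error in $L^\infty$ by $Ca/\eta=Ct^{-1/2}$, which is (\ref{orig}). Proposition 2 is proved.

\begin{thebibliography}{99}
\bibitem{GKL} S.G. Glebov, O.M. Kiselev, V.A. Lazarev, Soliton generation by local resonance interaction, arXiv:nlin/0302039.
\bibitem{KG} O.M. Kiselev, S.G. Glebov, Scattering of solitons on resonance, arXiv:math-ph/0403038.
\bibitem{GKL2} S.G. Glebov, O.M. Kiselev, V.A. Lazarev, Slow passage through resonance for a weakly nonlinear dispersive wave, SIAM J. Appl. Math. 65 (2005).
\bibitem{Kal} L.A. Kalyakin, Asymptotic analysis of autoresonance models, Russian Math. Surveys 63 (2008), 791--857.
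\bibitem{AMT} I. Aranson, B. Meerson, T. Tajima, Excitation of solitons by an external resonant wave with a slowly varying phase velocity, Phys. Rev. A 45 (1992).
\bibitem{FS} L. Friedland, A.G. Shagalov, Excitation of solitons by adiabatic multiresonant forcing, Phys. Rev. Lett. 81 (1998), 4357--4360.
\bibitem{Kis} O.M. Kiselev, Autoresonant soliton and decay pumping, arXiv:1301.6885; Asymptotics of an autoresonance soliton, Proc. Steklov Inst. Math. 293, suppl. 1 (2016), S75--S84.
\bibitem{WH} R.W.S. Westdorp, H.J. Hupkes, Soliton amplification in the Korteweg--de Vries equation by multiplicative forcing, arXiv:2404.01755.
\bibitem{ACK} D.C. Antonopoulou, A. Chatziafratis, S. Kamvissis, Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem, arXiv:2612.50761.
\bibitem{Mer} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990), 223--240.
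\bibitem{KST} J. Krieger, W. Schlag, D. Tataru, Renormalization and blow up for charge one equivariant critical wave maps, Invent. Math. 171 (2008), 543--615.
\bibitem{Nen} G. Nenciu, Linear adiabatic theory. Exponential estimates, Comm. Math. Phys. 152 (1993), 479--496.
\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes 10, AMS, 2003.
\bibitem{Wei} M.I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.
\end{thebibliography}
\end{document}
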